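\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\setenumerate[1]{label=$(\alph*)$,leftmargin=*}
\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\V}{\pv V}\newcommand{\W}{\pv W}
\newcommand{\R}{\pv R}\newcommand{\LL}{\pv L}
\newcommand{\K}{\pv K}\newcommand{\D}{\pv D}
\newcommand{\LI}{\pv{LI}}\newcommand{\Sl}{\pv{Sl}}
\newcommand{\DA}{\pv{DA}}\newcommand{\G}{\pv G}
\newcommand{\mal}{\mathbin{\mbox{\textcircled{\scriptsize\it m}}}}

\begin{document}

\title{\bf On complete $\kappa$-tameness of $\DA$\\ and of the Trotter--Weil hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
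We study arbitrary finite systems of equations with rational constraints over pseudovarieties obtained from a pseudovariety $\V$ by iterated Mal'cev products with $\K$, $\D$ and $\LI$. We show that these pseudovarieties inherit complete $\kappa$-reducibility from $\V$ whenever $\Sl\subseteq\V\subseteq\pv{DG}$. We deduce that $\DA$ and all levels of the Trotter--Weil hierarchy are completely $\kappa$-tame, and that their joins with the pseudovariety of groups are decidable.
\end{abstract}

\section{Introduction}

The pseudovariety $\DA$ consists of the finite monoids whose regular elements are idempotent. It recognizes exactly the languages definable in first-order logic with two variables~\cite{TW}. Inside it lies the \emph{Trotter--Weil hierarchy}~\cite{TrW}, which starts from the pseudovariety $\Sl$ of semilattices and alternates Mal'cev products with the pseudovarieties $\K$ and $\D$ of reverse definite and definite semigroups. Its levels are the \emph{corners} $\R_m$ and $\LL_m$, the joins $\R_m\vee\LL_m$ and the intersections $\R_m\cap\LL_m$. The pseudovarieties $\R$, $\LL$ and $\pv J$ of $\mathcal R$-, $\mathcal L$- and $\mathcal J$-trivial monoids are $\R_2$, $\LL_2$ and $\R_2\cap\LL_2$. The intersections correspond to quantifier alternation in two-variable logic~\cite{KWeil}.

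\emph{Tameness} is a strong form of decidability, due to Almeida and Steinberg~\cite{AS}. Its main ingredient is \emph{$\kappa$-reducibility}: a constrained system of equations that can be solved in pseudowords can also be solved in terms built from products and $(\omega-1)$-powers. The original definition concerns the systems associated with finite graphs, and the property is called \emph{complete} when it holds for all finite systems~\cite{A02}. Complete $\kappa$-tameness is known for $\pv J$~\cite{A02} and, by a long and delicate proof, for $\R$~\cite{ACZ07}. Almeida and Borlido~\cite{AB} extended the latter proof to pseudovarieties of the form $\pv{DRH}$. For $\DA$, Almeida, Costa and Zeitoun~\cite{ACZ17} proved reducibility for the systems $x_1=\cdots=x_n$ and $x_1=\cdots=x_n=x_n^2$, and left complete $\kappa$-tameness open. For the hierarchy, Kufleitner and W\"achter~\cite{KW} solved the word problem at all levels and proved reducibility of the corners for the equation $x=y$. Place~\cite{Place} solved the covering problem, which corresponds to $x_1=\cdots=x_n$, for the alternation levels.

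Here we prove that $\DA$ and every level of the hierarchy are completely $\kappa$-tame. The underlying reducibility theorem allows $\Sl$ to be replaced by any completely $\kappa$-reducible pseudovariety between $\Sl$ and $\pv{DG}$. It thus contains the reducibility of $\R$ and $\pv{DRH}$, and it also applies to $\pv{DO}\cap\overline{\pv H}$. We further show that the join of $\DA$, or of any level, with the pseudovariety $\G$ of groups is $\kappa$-tame and hence decidable. Such results were known for $\pv J\vee\G$~\cite{St} and $\R\vee\G$~\cite{ACZ05}.

The method comes from the proof by Costa, Nogueira and Teixeira~\cite{CNT} that $\kappa$-reducibility passes from $\V$ to $\V*\D$. They mark \emph{borders}, one for each confinality class, so that the two sides of an equation can be synchronized. They then insert the $\omega$-power of a factor with idempotent value next to an occurrence of that factor. We follow this plan, but our windows are the shortest factors of a given content, rather than the factors of a given length. The pieces between borders are then infinite pseudowords, which we handle by induction on the content. Such inductions, and the pumping of content factorizations, appear in~\cite{ACZ05,ACZ17} for special systems. To speak of positions in a pseudoword we use ultraproducts of words, in the spirit of~\cite{vGS}.

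\section{Preliminaries}

For background on finite and profinite monoids we refer to~\cite{A95}. Except for $\K$, $\D$ and the pseudovariety $\LI$ of locally trivial semigroups, all pseudovarieties consist of monoids. The word \emph{dual} refers to the exchange of left and right.

\subsection{Pseudowords and their cuts}

We fix a finite alphabet $A$ and denote by $F$ the free profinite monoid on $A$. Its elements are the \emph{pseudowords}, and $c(\pi)\subseteq A$ is the content of $\pi\in F$. We write $\pi=_\W\rho$ when $\W$ satisfies $\pi=\rho$. This happens precisely when $\pi$ and $\rho$ lie in the closures of the same $\W$-recognizable languages. If $a\in c(\pi)$, then there is a unique factorization $\pi=\pi_1a\pi_2$ with $a\notin c(\pi_1)$.

Fix a non-principal ultrafilter on $\mathbb N$. Given $\pi\in F$, choose words $w_n$ converging to $\pi$. A \emph{cut} of $\pi$ is an element of the ultraproduct of the chains $\{0,\ldots,|w_n|\}$. The cuts form a chain, with least element $0$ and a greatest element that we call $\mathsf{end}$. For cuts $i\le j$, represented by $(i_n)$ and $(j_n)$, let $\pi[i,j]$ be the ultralimit in $F$ of the factors of $w_n$ between $i_n$ and $j_n$. Then
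$$\pi[0,\mathsf{end}]=\pi,\qquad \pi[i,j]\,\pi[j,k]=\pi[i,k],\qquad \pi[i,j]\neq1\ \text{ if }i<j.$$
For a product of pseudowords we always use the products of the words chosen for the factors. Each cut of the product is then a cut of one of the factors.

If $a\in c(\pi[i,\mathsf{end}])$, then there is a least cut $j$ with $a\in c(\pi[i,j])$. We denote it by $i\cdot a$. It has an immediate predecessor, and $\pi[i,i\cdot a]=\pi'a$ with $a\notin c(\pi')$. This defines a partial action of $A^*$ on cuts. The cuts $0\cdot r$, with $r\in A^*$, are called \emph{accessible}.

Let $C$ be a non-empty subset of $A$. A pseudoword with content contained in $C$ is \emph{$C$-long} if, for every $k\ge1$, it is a product of $k$ pseudowords of content $C$. Otherwise it is \emph{$C$-short}. We omit $C$ when it is understood. We put
$$\gamma(i)=\max\{i\cdot a: a\in C\}$$
whenever all these cuts exist. The partial mapping $\gamma$ preserves the order and satisfies $i<\gamma(i)$. The products of $k$ pseudowords of content $C$ form the closure of a rational language, which is a clopen set. It follows that a pseudoword with content in $C$ is long if and only if $\gamma^k(0)$ exists for all $k$. It also follows that a product of two short pseudowords is short.

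\subsection{The hierarchy over $\V$}\label{sec:hierarchy}

Recall that $\pv{DS}$ (resp.\ $\pv{DG}$) consists of the finite monoids whose regular $\mathcal J$-classes are semigroups (resp.\ groups). Let $\V$ be a pseudovariety with $\Sl\subseteq\V\subseteq\pv{DG}$. The \emph{corners over $\V$} are
$$\R_1=\LL_1=\V,\quad \R_{m+1}=\K\mal\LL_m,\quad \LL_{m+1}=\D\mal\R_m,\quad \R_\infty=\LL_\infty=\LI\mal\V.$$
For $\V=\Sl$ these are the corners of the Trotter--Weil hierarchy, and $\R_\infty=\DA$. We use the following standard facts and their duals.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} $\R_m\cup\LL_m\subseteq\R_{m+1}\cap\LL_{m+1}\subseteq\R_\infty\subseteq\pv{DS}$ for all finite $m$.
\item\label{F2} If $\pv U$ satisfies $\pi^2=\pi=\rho$, then $\K\mal\pv U$ satisfies $\pi^\omega\rho=\pi^\omega$ and $\LI\mal\pv U$ satisfies $\pi^\omega\rho\pi^\omega=\pi^\omega$.
\item\label{F3} Let $\W=\R_m$ with $2\le m\le\infty$. If $L\subseteq(A\setminus\{a\})^*$ and $L'\subseteq A^*$ are $\W$-recognizable, then so is $LaL'$. This is a case of the closure under left deterministic products~\cite{Pin,PST}.
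\item\label{F4} If $M\in\pv{DS}$ is generated by the images of the letters of $C$, then each idempotent value of a pseudoword of content $C$ lies in the minimal ideal of $M$. This ideal is a group if $M\in\pv{DG}$ and a rectangular band if $M\in\DA$.
\end{enumerate}
By the pigeonhole principle, a long pseudoword has the same value in $M$ as some $\pi_1\pi_2^\omega\pi_3$ with $c(\pi_2)=C$. So, in the situation of~\ref{F4}, long pseudowords take their values in the minimal ideal.

\subsection{Pseudoidentities over the corners}

The first lemma splits a pseudoidentity into pieces, and the second one assembles pseudoidentities between long pseudowords.

\begin{lemma}\label{lem:split}
Let $\W=\R_m$ with $2\le m\le\infty$, and suppose that $\pi=_\W\rho$.
\begin{enumerate}
\item If $\pi=\pi_1a\pi_2$ and $\rho=\rho_1a\rho_2$ with $a\notin c(\pi_1\rho_1)$, then $\pi_1=_\W\rho_1$ and $\pi_2=_\W\rho_2$.
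\item The rule $0\cdot r\mapsto0\cdot r$ defines an order isomorphism $\tau$ from the accessible cuts of $\pi$ onto those of $\rho$. It commutes with $\gamma$, and $\pi[i,j]=_\W\rho[\tau i,\tau j]$ for all accessible cuts $i\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\subseteq(A\setminus\{a\})^*$ and $L'$ be $\W$-recognizable, with $\pi_1\in\overline L$ and $\pi_2\in\overline{L'}$. By~\ref{F3}, $\rho$ belongs to $\overline{LaL'}=\overline La\overline{L'}$. Uniqueness of the factorization gives $\rho_1\in\overline L$ and $\rho_2\in\overline{L'}$. This proves $(a)$.

Repeated use of $(a)$ shows that $0\cdot r$ exists in $\pi$ if and only if it exists in $\rho$. It also shows that the factors of $\pi$ and $\rho$ between $0\cdot r$ and $0\cdot rq$ are equal over $\W$, as are the suffixes after $0\cdot r$. It remains to prove the following: if $0\cdot r$ and $0\cdot r'$ exist then, up to exchanging $r$ and $r'$, there is a word $q$ such that $0\cdot rq=0\cdot r'$ in both $\pi$ and $\rho$. Indeed, the two cuts then coincide exactly when $q$ is empty.

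We argue by induction on $|rr'|$, the case of an empty word being trivial. Let $r=ar_1$ and $r'=br'_1$. If $a=b$, we apply the induction hypothesis to $r_1$ and $r_1'$ in the suffixes after $0\cdot a$. Otherwise we may assume that $0\cdot a<0\cdot b$ in $\pi$. By $(a)$, the prefixes of $\pi$ and $\rho$ before the first $b$ have the same content, so $0\cdot a<0\cdot b$ in $\rho$ too. Hence $0\cdot r'=(0\cdot a)\cdot r'$ in both, and we apply the induction hypothesis to $r_1$ and $r'$ in the same suffixes.
\end{proof}

In particular, if $\pi$ and $\rho$ have content $C$ and are equal over a corner of index at least $2$, then they are both long or both short.

\begin{lemma}\label{lem:glue}
Let $\pv U\subseteq\pv{DS}$, and let $\pi$ and $\rho$ be pseudowords of content $C$ with $\pi=_{\pv U}\rho$. Then $\pi=_\W\rho$ in each of the following cases:
\begin{enumerate}
\item $\W=\K\mal\pv U$, and $\pi,\rho$ have long prefixes which are equal over $\W$;
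\item $\W=\D\mal\pv U$, and $\pi,\rho$ have long suffixes which are equal over $\W$;
\item $\W=\LI\mal\pv U$, and $\pi,\rho$ have both such prefixes and such suffixes.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute in a monoid of $\W\subseteq\LI\mal\pv{DS}=\pv{DS}$ generated by the images of the letters of $C$. Both $\pi$ and $\rho$ lie in its minimal ideal. A common long prefix makes them $\mathcal R$-equivalent, and a common long suffix makes them $\mathcal L$-equivalent. In case $(a)$, \ref{F2} gives $\pi^\omega\rho^\omega=\pi^\omega$, so they are $\mathcal L$-equivalent as well. Case $(b)$ is dual. Thus, in all cases, $\pi$ and $\rho$ lie in the same group. As $\W\subseteq\LI\mal\pv U$, \ref{F2} yields $\pi^\omega(\rho\pi^{\omega-1})\pi^\omega=\pi^\omega$, whence $\pi=\rho$ in that group.
\end{proof}

\subsection{Systems of equations and $\kappa$-reducibility}

A \emph{$\kappa$-term} over a set $X$ is built from $X$ and $1$ by products and $(\omega-1)$-powers. The values in $F$ of the $\kappa$-terms over $A$ are the \emph{$\kappa$-words}. A mapping $\eta:X\to F$ extends naturally to $\kappa$-terms. It is a \emph{$\W$-solution} of a set of equations $u=v$ between $\kappa$-terms if $\eta u=_\W\eta v$ for each of them.

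The pseudovariety $\W$ is \emph{completely $\kappa$-reducible} if the following holds for every $A$, every finite set of equations over a finite set $X$, and every continuous homomorphism $\delta:F\to S$ into a finite monoid: for each $\W$-solution $\eta$ there is a $\W$-solution $\eta'$ by $\kappa$-words with $\delta\eta'=\delta\eta$. Refining $\delta$ if necessary, we always assume that
\begin{equation}\label{eq:delta}
\delta\pi=\delta\rho\ \text{ implies }\ c(\pi)=c(\rho),\qquad \delta\pi=\delta a\ \text{ implies }\ \pi=a\quad(a\in A).
\end{equation}
Constants may therefore be treated as variables.

To a finite graph $\Gamma$ one associates the system $\Sigma_\Gamma$ of equations $(\alpha\mathsf e)\,\mathsf e=\omega\mathsf e$, one for each edge $\mathsf e$ from $\alpha\mathsf e$ to $\omega\mathsf e$. Solutions are required to give edges non-empty values. The pseudovariety $\W$ is \emph{$\kappa$-reducible} if the above property holds for these systems.

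A recursively enumerable, (completely) $\kappa$-reducible pseudovariety over which equality of $\kappa$-words is decidable is \emph{(completely) $\kappa$-tame}. For such a pseudovariety, membership is decidable, and so is the existence of solutions with prescribed values under $\delta$ for the systems in question~\cite{AS,A02}.

\section{Complete $\kappa$-reducibility of the corners}

In this section $\V$ is as in Section~\ref{sec:hierarchy}, and $\delta$ satisfies~\eqref{eq:delta}. We treat all corners at once. So a \emph{system} is now a finite set of equations, each labeled by a corner over $\V$, and a \emph{solution} must satisfy each equation over its own label. Equations labeled $\R_1=\LL_1$ are called \emph{basic}, and the others are called \emph{upper}. Our aim is to eliminate the upper equations.

\subsection{Initial considerations}\label{sec:initial}

We may assume that the sides of the upper equations are words in the variables. Indeed, let $\eta$ be a solution and let $w^{\omega-1}$, with $w$ a word, occur in an equation labeled $\W$. Replace this occurrence by a new variable $z$, put $\eta z=(\eta w)^{\omega-1}$, and add the equations $zw=wz$ and $zwz=z$ with label $\W$. In any solution with the same values under $\delta$, the values of $z$ and $w$ have the same content. Evaluate them in a monoid of $\W$ generated by the images of these letters. By~\ref{F4}, the idempotents $zw$ and $w^\omega$ lie in the minimal ideal. They commute, so they are equal, and then $z=w^{\omega-1}$. From now on, all systems have this form.

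We denote by $\pv{CR}$ the pseudovariety of completely regular monoids, defined by $x^{\omega+1}=x$.

\begin{definition}\label{def:reduction}
Let $\eta:X\to F$ be a solution of a system $\Sigma$. A \emph{reduction} of $(\Sigma,\eta)$ consists of a system $\Sigma_1$ over a finite set $Y$, a solution $\eta_1$ of $\Sigma_1$ with non-empty values, and a substitution $\theta$ of $\kappa$-terms over $Y$ for the elements of $X$, such that:
\begin{enumerate}
\item $\delta\eta_1\theta=\delta\eta$;
\item if $\eta_2$ is a solution of $\Sigma_1$ and $\delta\eta_2=\delta\eta_1$, then $\eta_2\theta$ is a solution of $\Sigma$;
\item there is $\theta^\circ:X\to Y^*$ such that $\eta=\eta_1\theta^\circ$, $\pv{CR}$ satisfies $\theta x=\theta^\circ x$ for all $x\in X$, and each element of $Y$ occurs exactly once in all the words $\theta^\circ x$ together.
\end{enumerate}
\end{definition}

Condition $(c)$ is only needed for the joins in Section~\ref{sec:joins}. Composing substitutions, one sees that a reduction of a reduction is again a reduction.

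Our reductions are obtained by \emph{cutting}. We choose finitely many cuts in each $\eta x$, including $0$ and $\mathsf{end}$. For each pair $i<j$ of consecutive chosen cuts we introduce a variable $y\in Y$ and put $\eta_1y=(\eta x)[i,j]$. We let $\theta^\circ x$ be the product of these variables, in order. More generally, for chosen cuts $i\le j$ of $\eta x$, we write $x\langle i,j\rangle$ for the product of the variables between $i$ and $j$. To choose a cut of $\eta u$, for a word $u$ over $X$, means to choose it in the variable in which it lies.

The \emph{content} of an equation $u=v$ is $c(\eta u)=c(\eta v)$. Upper equations of empty content can be deleted, by~\eqref{eq:delta}. Until Section~\ref{sec:proof}, we fix a non-empty set $C$ which is \emph{maximal} among the contents of the upper equations. An upper equation of content $C$ is called long or short according to the values of its sides.

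\subsection{Simplification of the short equations}

\begin{lemma}\label{lem:short}
If all upper equations of content $C$ are short, then there is a reduction in which they are replaced by equations whose contents are proper subsets of $C$. The other equations keep their labels and contents.
\end{lemma}

\begin{proof}
Consider such an equation $u=v$, with label $\W$. By duality we may suppose that $\W=\R_m$ with $2\le m\le\infty$. By Lemma~\ref{lem:split}, the largest $k$ such that $\gamma^k(0)$ exists is the same in $\eta u$ and $\eta v$. In both pseudowords, choose the cuts $\gamma(0),\ldots,\gamma^k(0)$ and their immediate predecessors. After doing this for all the equations concerned, cut the variables and put $\theta=\theta^\circ$. Then
$$\theta u=u_0y_1u_1\cdots y_ku_k,\qquad \theta v=v_0y'_1v_1\cdots y'_kv_k,$$
where $y_l,y'_l\in Y$, the value $\eta_1y_l=\eta_1y'_l$ is a letter, and $c(\eta_1u_l)\subsetneq C$. Lemma~\ref{lem:split}$(a)$ gives $\eta_1u_l=_\W\eta_1v_l$ for all $l$.

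We replace $u=v$ by the equations $u_l=v_l$, with label $\W$, and we apply $\theta$ to the remaining equations. If $\delta\eta_2=\delta\eta_1$, then $\eta_2y_l=\eta_2y'_l$ by~\eqref{eq:delta}. So Definition~\ref{def:reduction}$(b)$ holds, and the other conditions are clear.
\end{proof}

\subsection{Borders of the solution $\eta$}\label{sec:borders}

We turn to the long equations. A variable $x$ is \emph{long} if $\eta x$ is $C$-long. Each side of a long equation contains a long variable. Conversely, by the maximality of $C$, every upper equation which contains a long variable is a long equation.

The \emph{ray} of a long pseudoword is the set of its cuts $i$ such that $i\le\gamma^n(0)$ for some $n$. It is closed under $\gamma$. The \emph{orbit} of a cut $i$ of the ray is the increasing sequence $(\gamma^l(i))_{l\ge0}$, which is cofinal in the ray. Two orbits are \emph{confinal} if they have a common term, in which case they coincide from that term on.

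\begin{lemma}\label{lem:orbits}
In a long pseudoword, all terms of an orbit, except possibly the first, are accessible. Moreover, there are only finitely many confinality classes of orbits.
\end{lemma}

\begin{proof}
Let $i$ be in the ray and let $n$ be least with $i\le\gamma^n(0)$. Since $\gamma$ preserves the order, we have $i\le\gamma^n(0)\le\gamma(i)$, and hence
$$\gamma^l(i)\le\gamma^{n+l}(0)\le\gamma^{l+1}(i)\qquad(l\ge0).$$
Now $\gamma^{l+1}(i)=\gamma^l(i)\cdot a$ for some $a\in C$. Therefore $\gamma^{l+1}(i)$ is either $\gamma^{n+l}(0)$ or $\gamma^{n+l}(0)\cdot a$, and so it is accessible. This also shows that, for every large $N$, the orbit contains one of the cuts $\gamma^N(0)$ and $\gamma^N(0)\cdot a$, with $a\in C$. Among any $|C|+2$ orbits, two are thus confinal.
\end{proof}

For each long variable $x$, choose one orbit of $\eta x$ in each confinality class. The terms of the chosen orbits are the \emph{borders} of $x$. Only finitely many of them lie below a given cut of the ray. So they can be listed in increasing order as $b^x_t$, where $t$ runs over the integers from some point on. We are free to shift this numbering. The \emph{segments} of $x$ are the short pseudowords
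$$\sigma^x_t=(\eta x)[b^x_t,b^x_{t+1}].$$

A \emph{left equation} is a long equation with label $\R_m$, where $2\le m\le\infty$. We write it as
\begin{equation}\label{eq:left}
u_0xu_1=v_0yv_1,
\end{equation}
where $x$ and $y$ are the first long variables on each side. It may happen that $x=y$.

\begin{lemma}\label{lem:shift}
For each left equation~\eqref{eq:left}, with label $\W$, there is an integer $s$ such that, for all large $t$,
\begin{equation}\label{eq:shift}
(\eta u_0)\,(\eta x)[0,b^x_t]=_\W(\eta v_0)\,(\eta y)[0,b^y_{t+s}]\quad\text{and}\quad \sigma^x_t=_\W\sigma^y_{t+s}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\eta u_0$ is short, the ray of $\eta(u_0xu_1)$ consists of the cuts of $\eta u_0$ followed by the ray of $\eta x$. On the latter, $\gamma$ is the same whether it is computed in $\eta x$ or in the whole side. Hence every orbit of the left side consists, from some term on, of borders of $x$. The same holds for the right side and $y$.

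By Lemmas~\ref{lem:split} and~\ref{lem:orbits}, the isomorphism $\tau$ maps each orbit of the left side, with its first term removed, to an orbit of the right side. So $\tau$ maps all but finitely many borders of $x$ to borders of $y$. Likewise, $\tau^{-1}$ maps all but finitely many borders of $y$ to borders of $x$. As $\tau$ preserves the order, there is $s$ such that $\tau b^x_t=b^y_{t+s}$ for all large $t$. Now~\eqref{eq:shift} follows from Lemma~\ref{lem:split}$(b)$.
\end{proof}

We call $s$ the \emph{shift} of the equation. In general the shifts cannot all be made zero, but those that remain are periods.

\begin{proposition}\label{prop:period}
The borders can be numbered so that, for every left equation~\eqref{eq:left} with label $\W$ and shift $s$, and for all large $t$,
\begin{equation}\label{eq:period}
\sigma^x_t=_\W\sigma^y_t=_\W\sigma^y_{t+s}.
\end{equation}
\end{proposition}

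\begin{proof}
Form a multigraph whose vertices are the long variables, with an edge between $x$ and $y$ for each left equation~\eqref{eq:left}. By~\ref{F1}, the labels of the edges form a chain. Go through the edges in decreasing order of their labels, keeping each edge that does not close a cycle. We obtain a forest in which the ends of any edge of the multigraph, with label $\W$ say, are joined by a possibly empty path whose labels all contain $\W$.

Since it is a forest, the borders can be renumbered so that all its edges have shift $0$. Applying~\eqref{eq:shift} along the path gives $\sigma^x_t=_\W\sigma^y_t$ for large $t$. Applying~\eqref{eq:shift} to the equation itself gives $\sigma^x_t=_\W\sigma^y_{t+s}$.
\end{proof}

We fix such a numbering. Exchanging the sides of some left equations, we may assume that all shifts are non-negative.

\subsection{Basic transformations}\label{sec:basic}

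Let $d\ge1$ be a common multiple of the non-zero shifts. Color each pair $k<l$ of large integers by the tuple of the values $\delta\bigl((\eta x)[b^x_{kd},b^x_{ld}]\bigr)$, where $x$ ranges over the long variables. By Ramsey's theorem there is an infinite monochromatic set, and its color is a tuple of idempotents. We can therefore fix $t$ and a positive multiple $N$ of $d$ such that:
\begin{itemize}
\item \eqref{eq:shift} and~\eqref{eq:period} hold for all indices from $t$ on;
\item for each long variable $x$, the pseudoword $(\eta x)[b^x_t,b^x_{t+N}]$ has content $C$ and its value under $\delta$ is idempotent.
\end{itemize}
In each long variable $x$ we choose the cuts $b^x_t,b^x_{t+1},\ldots,b^x_{t+N}$, and we put
$$P_x=x\langle0,b^x_t\rangle,\qquad E_x=x\langle b^x_t,b^x_{t+N}\rangle.$$

We also perform the dual construction, starting from the right end of each long variable. It uses the \emph{right equations}, that is, the long equations with label $\LL_m$, where $2\le m\le\infty$. An equation labeled $\R_\infty=\LL_\infty$ is both a left and a right equation. The dual construction gives further cuts, and words $P'_x$ and $E'_x$. The values of $P_xE_x$ and $E'_xP'_x$ are short, so these factors do not overlap, and
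$$\theta^\circ x=P_xE_xM_xE'_xP'_x$$
for a word $M_x$ such that $\eta_1M_x$ is long. We define
\begin{equation}\label{eq:theta}
\theta x=P_x\,E_x^\omega\,E_x\,M_x\,E'_x\,(E'_x)^\omega\,P'_x.
\end{equation}
The other variables are cut only at $0$ and $\mathsf{end}$, and for them $\theta x=\theta^\circ x$.

\begin{lemma}\label{lem:values}
For every variable $x$, we have $\delta\eta_1\theta x=\delta\eta x$ and $\eta_1\theta x=_\V\eta x$, and $\pv{CR}$ satisfies $\theta x=\theta^\circ x$.
\end{lemma}

\begin{proof}
Let $x$ be long. The first equality holds because $\delta\eta_1E_x$ and $\delta\eta_1E'_x$ are idempotent. The last one follows from the pseudoidentity $z^{\omega+1}=z$. For the second, consider a monoid of $\V\subseteq\pv{DG}$ generated by the images of the letters of $C$. By~\ref{F4}, its minimal ideal is a group which contains the value of $E_xM_xE'_x$, and $E_x^\omega$ and $(E'_x)^\omega$ both evaluate to the identity of that group.
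\end{proof}

To a left equation~\eqref{eq:left}, with label $\W$ and shift $s$, we associate the word $G=y\langle b^y_t,b^y_{t+s}\rangle$. It is a prefix of $E_y$, since $s\le N$. We also associate to it two equations over $Y$, both with label $\W$:
\begin{equation}\label{eq:new}
(\theta u_0)\,P_x=(\theta v_0)\,P_y\,G,\qquad G\,E_x=E_y\,G.
\end{equation}
Their sides are words, because $u_0$ and $v_0$ contain no long variable. The values of these sides under $\eta_1$ are short. Dual equations are associated with the right equations.

\begin{lemma}\label{lem:new}
The mapping $\eta_1$ is a $\W$-solution of~\eqref{eq:new}. If $\eta_2$ is any $\W$-solution of~\eqref{eq:new} with $\delta\eta_2=\delta\eta_1$, then $\eta_2\theta(u_0xu_1)$ and $\eta_2\theta(v_0yv_1)$ have long prefixes which are equal over $\W$.
\end{lemma}

\begin{proof}
That $\eta_1$ solves the first equation is part of~\eqref{eq:shift}. The second equation follows from
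\begin{align*}
\eta_1(GE_x)&=_\W(\eta y)[b^y_t,b^y_{t+s+N}]\\
&=(\eta_1E_y)\,(\eta y)[b^y_{t+N},b^y_{t+N+s}]\ =_\W\ \eta_1(E_yG).
\end{align*}
Here the first step uses~\eqref{eq:shift}. The last step is trivial if $s=0$, and otherwise uses~\eqref{eq:period} and the fact that $s$ divides $N$.

The equation $GE_x=E_yG$ implies $GE_x^n=E_y^nG$ for all $n$, and so $GE_x^\omega=E_y^\omega G$. Hence
$$\eta_2\bigl((\theta u_0)P_xE_x^\omega\bigr)=_\W\eta_2\bigl((\theta v_0)P_yGE_x^\omega\bigr)=_\W\eta_2\bigl((\theta v_0)P_yE_y^\omega G\bigr).$$
By~\eqref{eq:theta}, and since $G$ is a prefix of $E_y$, the first and last of these pseudowords are prefixes of the two sides. They are long because, by~\eqref{eq:delta}, $\eta_2E_x$ and $\eta_2E_y$ have content $C$ and the other factors have content contained in $C$.
\end{proof}

\subsection{Proof of the reducibility theorem}\label{sec:proof}

\begin{proposition}\label{prop:main}
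Every pair $(\Sigma,\eta)$, where $\eta$ is a solution of the system $\Sigma$, has a reduction with only basic equations.
\end{proposition}

\begin{proof}
We use induction on the number of non-empty subsets of $A$ that are contained in the content of some upper equation. If there are none, we delete the upper equations and cut each variable only at its ends. Otherwise, let $C$ be maximal among the contents of upper equations.

We first enlarge $\Sigma$. Whenever a long equation has label $\R_{m+1}$, $\LL_{m+1}$ or $\R_\infty$, we add a copy of it with label $\LL_m$, $\R_m$ or $\V$, respectively. We repeat this until nothing new is added. By~\ref{F1}, the solutions do not change.

Now we apply the construction of Sections~\ref{sec:borders} and~\ref{sec:basic}. Let $\Sigma_1$ consist of:
\begin{itemize}
\item the images under $\theta$ of the basic equations;
\item the images under $\theta$ of the upper equations that are not long;
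\item the equations~\eqref{eq:new} for all left equations, and their duals for all right equations.
\end{itemize}
The equations of the second kind contain no long variable. Their sides are thus words, and their values under $\eta_1$ are the same as before. By Lemmas~\ref{lem:values} and~\ref{lem:new}, $\eta_1$ is a solution of $\Sigma_1$, and conditions $(a)$ and $(c)$ of Definition~\ref{def:reduction} hold.

To check $(b)$, let $\eta_2$ be a solution of $\Sigma_1$ with $\delta\eta_2=\delta\eta_1$. Then $\eta_2\theta$ satisfies all equations of $\Sigma$ except perhaps the long ones. We treat these by induction on the index of the label. Under $\eta_2\theta$, both sides of a long equation $u=v$ have content $C$. Suppose that its label is $\R_{m+1}=\K\mal\LL_m$. Its copy with label $\LL_m$ is basic or has been treated already, so $\eta_2\theta u=_{\LL_m}\eta_2\theta v$. Lemmas~\ref{lem:new} and~\ref{lem:glue}$(a)$ then give $\eta_2\theta u=_{\R_{m+1}}\eta_2\theta v$. The label $\LL_{m+1}$ is dual. For the label $\R_\infty$, we use the basic copy of the equation, Lemma~\ref{lem:new} and its dual, and Lemma~\ref{lem:glue}$(c)$.

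We have obtained a reduction in which all upper equations of content $C$ are short. After a further reduction by Lemma~\ref{lem:short}, no upper equation has a content containing $C$. Every upper equation that was created has content contained in $C$. Hence the induction parameter has decreased.
\end{proof}

\begin{theorem}\label{theo:main}
Let $\Sl\subseteq\V\subseteq\pv{DG}$ and suppose that $\V$ is completely $\kappa$-reducible. If $\eta$ is a solution of a system labeled by corners over $\V$, then this system has a solution $\eta'$ by $\kappa$-words with $\delta\eta'=\delta\eta$. In particular, $\R_m$, $\LL_m$, $\R_m\vee\LL_m$ and $\LI\mal\V$ are completely $\kappa$-reducible.
\end{theorem}

\begin{proof}
After the preparation of Section~\ref{sec:initial}, take the reduction $(\Sigma_1,\eta_1,\theta)$ given by Proposition~\ref{prop:main}. By hypothesis, $\Sigma_1$ has a solution $\eta_2$ by $\kappa$-words with $\delta\eta_2=\delta\eta_1$. Then $\eta'=\eta_2\theta$ is a solution by $\kappa$-words, and $\delta\eta'=\delta\eta_1\theta=\delta\eta$. Finally, an equation over a join amounts to two equations, one over each of the corners.
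\end{proof}

By~\eqref{eq:delta}, the pseudovariety $\Sl$ is completely $\kappa$-reducible. So is $\Sl\vee\pv H$, for any completely $\kappa$-reducible pseudovariety of groups $\pv H$, such as that of Abelian groups~\cite{AD}. Over $\Sl\vee\pv H$ we have $\R_2=\pv{DRH}$ and $\R_\infty=\pv{DO}\cap\overline{\pv H}$. The latter consists of the monoids whose regular $\mathcal J$-classes are products of a rectangular band and a group of $\pv H$. The first case of the next corollary is due to Almeida and Borlido~\cite{AB}.

\begin{corollary}
If $\pv H$ is a completely $\kappa$-reducible pseudovariety of groups, then $\pv{DRH}$ and $\pv{DO}\cap\overline{\pv H}$ are completely $\kappa$-reducible.
\end{corollary}

\section{Tameness of the Trotter--Weil hierarchy}

From now on $\V=\Sl$, so that all corners are contained in $\DA$.

\subsection{Pseudoidentities over the intersections}

Put $\W_m=\R_m\cap\LL_m$. Write $\pi\approx_m\rho$ if there is a finite sequence of pseudowords from $\pi$ to $\rho$ in which consecutive terms are equal over $\R_m$ or over $\LL_m$. This relation is a congruence on $F$, and it implies equality over $\W_m$. We prove the converse, by a profinite version of the exchange argument of Kufleitner and Weil~\cite{KWeil}.

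In a finite word, the \emph{left position} of $r\in A^+$ is the position of the letter just before the cut $0\cdot r$, when this cut exists. \emph{Right positions} are defined dually. Given $r,s\in A^+$ and a language $L$, let $L^{r,s}$ be the set of words with the following property: the right position of $s$ and the left position of $r$ exist, the former is strictly before the latter, and the factor strictly between them belongs to $L$.

\begin{lemma}\label{lem:between}
If $m\ge3$ and $L$ is $\W_{m-1}$-recognizable, then $L^{r,s}$ is $\W_m$-recognizable.
\end{lemma}

\begin{proof}
We begin with a remark. Let $n\ge2$, let $r=a_1\cdots a_k$, and let $L_1$ and $L_2$ be $\R_n$-recognizable. Consider the words $pa_kq$ in which the displayed letter is at the left position of $r$, with $p\in L_1$ and $q\in L_2$. They form a finite union of products $K_0a_1K_1\cdots a_kK_k$, where the $K_j$ are $\R_n$-recognizable and $a_j$ occurs in no word of $K_{j-1}$. By~\ref{F3}, this union is $\R_n$-recognizable.

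Now let $w=pa_kq$ be factorized at the left position of $r$. The letters of $s$ are searched for one after the other, starting from the right end of $w$. Let $s_1$ be the longest prefix of $s$ for which this search succeeds within $a_kq$, and write $s=s_1s_2$. Then $w\in L^{r,s}$ if and only if $s_2$ is non-empty, has a right position in $p$, and the suffix of $p$ after that position belongs to $L$.

For each of the finitely many factorizations $s=s_1s_2$, the resulting conditions on $p$ and on $q$ are $\LL_{m-1}$-recognizable, by the dual of the remark. Since $\LL_{m-1}\subseteq\R_m$, the remark shows that $L^{r,s}$ is $\R_m$-recognizable. By symmetry it is also $\LL_m$-recognizable, so its syntactic monoid belongs to $\W_m$.
\end{proof}

We need Almeida's description of equality over $\pv J=\W_2$ \cite[Sections~8.1 and~8.2]{A95}. Every pseudoword has a factorization $\pi=w_0\pi_1w_1\cdots\pi_nw_n$, where $w_i\in A^*$, each $\pi_i$ is $C_i$-long for $C_i=c(\pi_i)$, and:
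\begin{itemize}
\item neither the last letter of $w_{i-1}$ nor the first letter of $w_i$, when they exist, belongs to $C_i$;
\item $C_i$ and $C_{i+1}$ are incomparable if $0<i<n$ and $w_i$ is empty.
\end{itemize}
The integer $n$, the words $w_i$ and the sets $C_i$ are the same for pseudowords which are equal over $\pv J$.

\begin{proposition}\label{prop:meet}
If $2\le m<\infty$ and $\pi=_{\W_m}\rho$, then $\pi\approx_m\rho$.
\end{proposition}

\begin{proof}
We first claim that $e\approx_mf$ whenever $e$ and $f$ are $C$-long pseudowords that have long prefixes equal over $\R_{m-1}$ and long suffixes equal over $\LL_{m-1}$. Indeed, in the rectangular bands of~\ref{F4}, the common suffix gives $ef=_{\LL_{m-1}}e$. Lemma~\ref{lem:glue}$(a)$ then gives $ef=_{\R_m}e$. Dually $ef=_{\LL_m}f$, and the claim follows.

We proceed by induction on $m$. Since $\pv J\subseteq\W_m$, we have factorizations
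$$\pi=w_0\pi_1w_1\cdots\pi_nw_n,\qquad\rho=w_0\rho_1w_1\cdots\rho_nw_n$$
as above, with $c(\pi_i)=c(\rho_i)=C_i$. If $m=2$, the claim gives $\pi_i\approx_2\rho_i$ for all $i$, and we are done. Let $m\ge3$.

Suppose that $0<i<n$ and $w_i$ is empty. Let $a_i$ be the last letter of $\pi_i$ outside $C_{i+1}$, and let $b_i$ be the first letter of $\pi_{i+1}$ outside $C_i$. The factor $z_i$ between these two occurrences has content contained in $C_i\cap C_{i+1}$, which is a proper subset of both $C_i$ and $C_{i+1}$. Put $g_i=a_iz_ib_i$. For the other values of $i$, put $g_i=w_i$. We get
$$\pi=g_0e_1g_1\cdots e_ng_n,$$
where $e_i$ is still $C_i$-long, since only short factors were removed from $\pi_i$. In the same way, $\rho=h_0f_1h_1\cdots f_nh_n$, where $h_i$ is $a'_iz'_ib'_i$ or $w_i$.

\emph{The factors $e_i$ and $f_i$.} We show by induction on $i$ that
\begin{equation}\label{eq:suffix}
e_ig_i\cdots e_ng_n=_{\R_{m-1}}f_ih_i\cdots f_nh_n.
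\end{equation}
For $i=1$, cancel the letters of $w_0$ by Lemma~\ref{lem:split}$(a)$. Suppose that~\eqref{eq:suffix} holds for some $i<n$. The first letter outside $C_i$ on its left side is the first letter of $w_i$ or, if $w_i$ is empty, the letter $b_i$. The same holds on the right side, with $b'_i$. By Lemma~\ref{lem:split} these letters coincide, and the suffixes that follow them are equal over $\R_{m-1}$. Canceling the remaining letters of $w_i$, we obtain~\eqref{eq:suffix} for $i+1$. In particular $b_i=b'_i$, and dually $a_i=a'_i$.

Apply Lemma~\ref{lem:split}$(b)$ to~\eqref{eq:suffix}, with $\gamma$ defined by $C_i$. For every $k$, the prefixes of $e_i$ and $f_i$ ending at $\gamma^k(0)$ are equal over $\R_{m-1}$. Taking limits along a subsequence, we obtain long prefixes of $e_i$ and $f_i$ which are equal over $\R_{m-1}$. Dually, they have long suffixes which are equal over $\LL_{m-1}$. By the claim, $e_i\approx_mf_i$.

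\emph{The factors $z_i$ and $z'_i$.} Approximate $\pi$ and $\rho$ by replacing each $e_j$, $f_j$, $z_j$ and $z'_j$ by nearby words of the same content. In all the words so obtained, the displayed $b_i$ is at the left position of $r=r_0\cdots r_i$, where $r_j=b_j$ if $g_j=a_jz_jb_j$, and $r_j=w_j$ otherwise. Dually, the displayed $a_i$ is at the right position of a word $s$ which is the same for $\pi$ and $\rho$. So, for each $\W_{m-1}$-recognizable language $L$, Lemma~\ref{lem:between} gives
$$z_i\in\overline L\iff\pi\in\overline{L^{r,s}}\iff\rho\in\overline{L^{r,s}}\iff z'_i\in\overline L.$$
Thus $z_i=_{\W_{m-1}}z'_i$, and $z_i\approx_{m-1}z'_i$ by the induction hypothesis.

Let $z$ and $z'$ be consecutive terms of a sequence witnessing this. Both have content $c(z_i)\subseteq C_i\cap C_{i+1}$. If $z=_{\LL_{m-1}}z'$, then $e_ia_iz=_{\R_m}e_ia_iz'$ by Lemma~\ref{lem:glue}$(a)$. If $z=_{\R_{m-1}}z'$, then $zb_ie_{i+1}=_{\LL_m}z'b_ie_{i+1}$ by Lemma~\ref{lem:glue}$(b)$. It follows that $e_ig_ie_{i+1}\approx_me_ih_ie_{i+1}$.

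We can therefore replace in $\pi$ each $g_i$ by $h_i$, and then each $e_i$ by $f_i$, without leaving its $\approx_m$-class. Hence $\pi\approx_m\rho$.
\end{proof}

We call \emph{levels} the pseudovarieties $\R_m$, $\LL_m$, $\R_m\vee\LL_m$ and $\R_m\cap\LL_m$ of the Trotter--Weil hierarchy, together with $\DA$.

\begin{theorem}\label{theo:tame}
The pseudovariety $\DA$ and all levels of the Trotter--Weil hierarchy are completely $\kappa$-tame.
\end{theorem}

\begin{proof}
Theorem~\ref{theo:main} gives the complete $\kappa$-reducibility of $\DA$, of the corners and of their joins. Let $\eta$ be a $\W_m$-solution of a finite set of equations, with $m\ge2$. By Proposition~\ref{prop:meet}, each equation $u=v$ can be replaced by equations
$$u=x_1,\quad x_1=x_2,\quad\ldots,\quad x_k=v$$
with new variables $x_j$ and labels $\R_m$ or $\LL_m$, in such a way that $\eta$ extends to a solution. Every solution of the new system restricts to a $\W_m$-solution of the old one. So Theorem~\ref{theo:main} applies to $\W_m$ too.

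All levels are recursively enumerable, since the corners and $\DA$ are decidable~\cite{KWeil}. Equality of $\kappa$-words over them is decidable by~\cite{KW} and, for $\DA$, by~\cite{Moura}.
\end{proof}

\subsection{Joins with groups}\label{sec:joins}

\begin{theorem}\label{theo:join}
If $\W$ is a level and $\pv U\subseteq\pv{CR}$ is $\kappa$-reducible, then $\W\vee\pv U$ is $\kappa$-reducible.
\end{theorem}

\begin{proof}
Let $\eta$ be a $(\W\vee\pv U)$-solution of $\Sigma_\Gamma$. As in the preceding proof, extend $\eta$ to a solution of a system $\Sigma$, labeled by corners, all of whose solutions restrict to $\W$-solutions of $\Sigma_\Gamma$. Let $(\Sigma_1,\eta_1,\theta)$ be the reduction given by Proposition~\ref{prop:main}, with set of variables $Y$. The equations of $\Sigma_1$ are labeled $\Sl$. By~\eqref{eq:delta}, any $\eta_2:Y\to F$ with $\delta\eta_2=\delta\eta_1$ solves them, and so $\eta_2\theta$ is a $\W$-solution of $\Sigma_\Gamma$. It remains to choose $\eta_2$ so that $\eta_2\theta$ is also a $\pv U$-solution.

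We build a graph $\Gamma_1$ from $\Gamma$. Each edge $\mathsf e$ is subdivided into a path whose edges are the letters of $\theta^\circ\mathsf e$. A new vertex $\mathsf o$ is added. For each vertex $\mathsf v$ with $\eta\mathsf v\neq1$, we add a path from $\mathsf o$ to $\mathsf v$ whose edges are the letters of $\theta^\circ\mathsf v$. By Definition~\ref{def:reduction}$(c)$, no element of $Y$ is used twice.

Label the edges by $\eta_1$, the old vertices by $\eta$, and $\mathsf o$ by $1$. Label each inner vertex of a path by the product of the labels of the preceding vertex and edge. This labeling is a $\pv U$-solution of $\Sigma_{\Gamma_1}$. So there is a $\pv U$-solution $\eta_2$ by $\kappa$-words with the same values under $\delta$. On the elements $y$ of $Y$ which are not edges of $\Gamma_1$, let $\eta_2y$ be any word with $\delta\eta_2y=\delta\eta_1y$.

By~\eqref{eq:delta}, $\eta_2$ has value $1$ at $\mathsf o$ and at each vertex $\mathsf v$ with $\eta\mathsf v=1$. Following the paths, we get
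$$\eta_2\theta^\circ\mathsf v=_{\pv U}\eta_2\mathsf v,\qquad(\eta_2\alpha\mathsf e)(\eta_2\theta^\circ\mathsf e)=_{\pv U}\eta_2\omega\mathsf e$$
for all vertices $\mathsf v$ and edges $\mathsf e$ of $\Gamma$. Hence $\eta_2\theta^\circ$ is a $\pv U$-solution of $\Sigma_\Gamma$. Since $\pv U\subseteq\pv{CR}$, so is $\eta_2\theta$. This solution consists of $\kappa$-words and satisfies $\delta\eta_2\theta=\delta\eta$.
\end{proof}

The pseudovariety $\G$ is $\kappa$-tame by Ash's theorem~\cite{Ash,AS}. Recursive enumerability and decidability of the equality of $\kappa$-words both pass to joins. We thus obtain the following result.

\begin{corollary}
For every level $\W$, the pseudovariety $\W\vee\G$ is $\kappa$-tame. In particular, $\DA\vee\G$ is decidable.
\end{corollary}

\paragraph{Final remarks.}
Theorem~\ref{theo:tame} supplies the hypothesis of the main theorem of~\cite{CNT}. Hence $\W*\D$ is $\kappa$-reducible for every level $\W$, and in particular for $\W=\DA$. In Theorem~\ref{theo:main}, the assumption $\V\subseteq\pv{DG}$, rather than $\V\subseteq\pv{DS}$, serves only in Lemma~\ref{lem:values}, where it makes the inserted idempotents invisible over $\V$. We do not know whether it can be dropped. Our argument gives no bound on the size of the $\kappa$-words it produces, so the complexity of solving equations over $\DA$ remains to be determined.

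\begin{thebibliography}{99}
\small
\bibitem{A95} J. Almeida, \emph{Finite Semigroups and Universal Algebra}, World Scientific, 1995.
\bibitem{A02} J. Almeida, Finite semigroups: an introduction to a unified theory of pseudovarieties, in \emph{Semigroups, Algorithms, Automata and Languages}, World Scientific, 2002, 3--64.
\bibitem{AB} J. Almeida and C. Borlido, Complete $\kappa$-reducibility of pseudovarieties of the form DRH, \emph{Int. J. Algebra Comput.} 27 (2017); arXiv:1512.01024.
\bibitem{ACZ05} J. Almeida, J. C. Costa and M. Zeitoun, Tameness of pseudovariety joins involving R, \emph{Monatsh. Math.} 146 (2005), 89--111.
\bibitem{ACZ07} J. Almeida, J. C. Costa and M. Zeitoun, Complete reducibility of systems of equations with respect to R, \emph{Port. Math.} 64 (2007), 445--508.
\bibitem{ACZ17} J. Almeida, J. C. Costa and M. Zeitoun, Reducibility of pointlike problems, \emph{Semigroup Forum} 94 (2017); arXiv:1507.03076.
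\bibitem{AD} J. Almeida and M. Delgado, Tameness of the pseudovariety of abelian groups, \emph{Int. J. Algebra Comput.} 15 (2005).
\bibitem{AS} J. Almeida and B. Steinberg, On the decidability of iterated semidirect products and applications to complexity, \emph{Proc. London Math. Soc.} 80 (2000), 50--74.
\bibitem{Ash} C. J. Ash, Inevitable graphs: a proof of the type II conjecture and some related decision procedures, \emph{Int. J. Algebra Comput.} 1 (1991), 127--146.
\bibitem{CNT} J. C. Costa, C. Nogueira and M. L. Teixeira, On $\kappa$-reducibility of pseudovarieties of the form $\V*\D$, arXiv:1602.03020.
\bibitem{vGS} S. J. van Gool and B. Steinberg, Pro-aperiodic monoids via saturated models, \emph{Israel J. Math.} 234 (2019).
\bibitem{KW} M. Kufleitner and J. Ph. W\"achter, The word problem for omega-terms over the Trotter--Weil hierarchy, \emph{Theory Comput. Syst.} 62 (2018).
\bibitem{KWeil} M. Kufleitner and P. Weil, The FO$^2$ alternation hierarchy is decidable, in \emph{CSL 2012}, LIPIcs 16.
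\bibitem{Moura} A. Moura, The word problem for $\omega$-terms over DA, \emph{Theoret. Comput. Sci.} 412 (2011), 6556--6569.
\bibitem{Pin} J.-\'E. Pin, Propri\'et\'es syntactiques du produit non ambigu, in \emph{ICALP 1980}, LNCS 85.
\bibitem{PST} J.-\'E. Pin, H. Straubing and D. Th\'erien, Locally trivial categories and unambiguous concatenation, \emph{J. Pure Appl. Algebra} 52 (1988).
\bibitem{Place} T. Place, The amazing mixed polynomial closure and its applications to two-variable first-order logic, in \emph{LICS 2022}.
\bibitem{St} B. Steinberg, On pointlike sets and joins of pseudovarieties, \emph{Int. J. Algebra Comput.} 8 (1998).
\bibitem{TW} D. Th\'erien and Th. Wilke, Over words, two variables are as powerful as one quantifier alternation, in \emph{STOC 1998}.
\bibitem{TrW} P. Trotter and P. Weil, The lattice of pseudovarieties of idempotent semigroups and a non-regular analogue, \emph{Algebra Universalis} 37 (1997).
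\end{thebibliography}

\end{document}
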